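# Itô's formula in a Gelfand triple from two inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Itô's formula for the squared norm in a triple $V\subset H\subset V^*$, including the continuity of paths in $H$. Expanding a square at the right endpoints of a time grid gives the inequality "$\le$". Expanding it at the left endpoints gives "$\ge$". Each half ends with Fatou's lemma for series. The proof uses no smoothing operators, no spectral theory, no Cauchy estimate and no earlier Itô formula. It applies unchanged when $V$ is a separable Banach space.

## 1. The theorem

Let $(V,\|\cdot\|)$ be a real separable Banach space, continuously and densely embedded in a Hilbert space $H$ with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. Write $\langle\varphi,g\rangle$ for the value of $g\in V^*$ at $\varphi\in V$, and $\|\cdot\|_*$ for the norm of $V^*$. We regard $H$ as a subspace of $V^*$ by setting $\langle\varphi,h\rangle=(\varphi,h)$.

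On a complete probability space with a complete filtration $(\mathcal F_t)$, we are given:

- an $\mathcal F_0$-measurable $H$-valued random vector $u_0$;
- a continuous $H$-valued martingale $m$ with $m_0=0$ and $d\langle m\rangle_t\le dt$;
- a predictable $V$-valued process $(v_t)_{t>0}$;
- a $V^*$-valued process $(f_t)_{t>0}$ such that $\langle\varphi,f\rangle$ is predictable for each $\varphi\in V$.

We assume that

$$
E\int_0^T\big(\|v_t\|^2+\|f_t\|_*^2\big)\,dt<\infty\qquad\text{for all }T<\infty, \tag{1}
$$

and that for each $\varphi\in V$, for almost all $(\omega,t)$,

$$
(\varphi,v_t)=(\varphi,u_0)+\int_0^t\langle\varphi,f_s\rangle\,ds+(\varphi,m_t). \tag{2}
$$

**Theorem 1.** *There are a continuous adapted $H$-valued process $u$ and an event $\Omega'$ of full probability such that:*

1. *$u_t=v_t$ for almost all $(\omega,t)$, so that $E\int_0^T\|u_t\|^2dt<\infty$ for all $T<\infty$;*
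2. *on $\Omega'$, equation (2) holds with $u_t$ in place of $v_t$ for all $\varphi\in V$ and all $t\ge0$;*
3. *on $\Omega'$, for all $t\ge0$,*

$$
|u_t|^2=|u_0|^2+2\int_0^t\langle v_s,f_s\rangle\,ds+2\int_0^t(v_s,dm_s)+\langle m\rangle_t. \tag{3}
$$

By assertion 1, $v$ may be replaced by $u$ in either integral. The main theorem of Krylov [6, Theorem 2.1] is the case where $V$ is a Hilbert space and $\langle\varphi,f_t\rangle=(\varphi,v_t^*)_V$. (The first two squares in (3) are missing in the arXiv version of [6], by a misprint.)

## 2. Earlier proofs and what is new

The formula is due to Pardoux [10]. Two methods of proof that do not rely on solving an evolution equation are in current use.

**Time discretization.** Krylov and Rozovskii [8] treated Banach spaces $V$ by discretizing time. Their method was extended to jumps by Gyöngy and Krylov [1] and to intersections of Banach spaces by Gyöngy and Šiška [3]. It is also the textbook proof [9, Theorem 4.2.5]. One writes a discrete energy identity with a remainder and derives an a priori bound for $E\sup_t|u_t|^2$. One then shows that the remainder vanishes, using step approximations of $v$ and of all finite-dimensional projections of $m$. A further argument extends the formula from grid times to all times.

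**Smoothing in space.** For Hilbert $V$, Krylov [6] gave the simplest proof known to me. The later paper of Gyöngy and Krylov [2, Section 3] follows it closely. It constructs resolvents $R_\lambda$ and proves that the operators $\lambda R_\lambda$ are symmetric contractions converging strongly to the identity in both $H$ and $V$. It uses them to lift the equation into $H$, applies the Hilbert-space Itô formula to the lifted processes and to their differences, and proves a uniform Cauchy estimate. Krylov remarks in [6] that "most likely there is no simple proof of Itô's formula in the case of general Banach spaces".

**The present proof.** The statements in this paper are known; the contribution is the proof. It discretizes time, but proves the two inequalities in (3) separately, from two different expansions.

- In the first expansion the remainder has a favourable sign and is discarded. This gives "$\le$" at every time, and shows in the same step that $u_t\in H$.
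- In the second expansion only a *lower* bound is needed for the sum of the squared increments of $u$. The scalar quadratic variations of the coordinates supply this bound, and they add up to exactly $\langle m\rangle$.

Thus the remainder is never estimated, and no separate a priori bound is needed. Compared with [6], the resolvent theory, the lifting, the Hilbert-space Itô formula and the Cauchy estimate all disappear, as does the assumption that $V$ is Hilbert.

Three ingredients are borrowed. Choosing a grid by averaging over shifts goes back to Doob; see [3, 7]. Identity (7) below is the starting point of [8]. In the deterministic case, Krylov [7] combines a left-endpoint inequality with weak lower semicontinuity to extend the energy equality from a dense set of times, where he has already proved it, to all times.

**Facts used.** Besides elementary analysis, the proof of Theorem 1 uses two basic facts from stochastic calculus.

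**(F1)** For predictable $H$-valued $g$, the integral $\int_0^t(g_s,dm_s)$ is a continuous local martingale with bracket at most $\int_0^t|g_s|^2d\langle m\rangle_s$, provided the latter is finite. For step integrands it is the obvious finite sum. By Doob's inequality,

$$
E\sup_{t\le T}\Big|\int_0^t(g_s,dm_s)\Big|^2\le4E\int_0^T|g_s|^2\,d\langle m\rangle_s.
$$

**(F2)** Let $x$ be a continuous *real* semimartingale. Along deterministic partitions with mesh tending to zero, the sums of its squared increments converge to the bracket of its martingale part, uniformly on compact intervals in probability. See [11, Theorem II.22] and [12, Chapter IV, §1].

## 3. Proof of Theorem 1

Discard a null set so that the time integral in (1) is finite for all $T$ and $\omega$. Define $A_t,u_t\in V^*$ by

$$
\langle\varphi,A_t\rangle=\int_0^t\langle\varphi,f_s\rangle\,ds,\qquad u_t=u_0+A_t+m_t.
$$

Let $R_t$ denote the right side of (3). It is continuous in $t$.

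Apply the Gram–Schmidt procedure in $H$ to a dense sequence of $V$. This gives an orthonormal basis $(e_i)$ of $H$ whose span is dense in $V$. The coordinates $u^i=\langle e_i,u\rangle$ are continuous real semimartingales with martingale parts $m^i=(e_i,m)$, and $\langle m\rangle=\sum_i\langle m^i\rangle$.

An element $g\in V^*$ is determined by its coordinates. Hence (2) gives $u=v$ almost everywhere. Also, if we extend the norm of $H$ by $|g|^2=\sum_i\langle e_i,g\rangle^2\in[0,\infty]$, then $g\in H$ if and only if $|g|<\infty$. By Fatou's lemma for series,

$$
|u_t|^2\le\liminf_n|u_{s_n}|^2\qquad\text{whenever }s_n\to t. \tag{4}
$$

### Step 1. Grids

Fix $T$ and put $v_t=0$ for $t\le0$. For $n\ge1$ and $\theta\in(0,1)$, let $t_j=(j-\theta)/n$ for $j\ge0$, and set

$$
v^-_s=v_{t_{j-1}},\qquad v^+_s=v_{t_j}\qquad\text{for }s\in(t_{j-1},t_j].
$$

The process $v^-$ is predictable and vanishes on $(0,t_1]$. Put

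$$
D_n(\theta)=\int_0^T\big(\|v^-_s-v_s\|^2+\|v^+_s-v_s\|^2\big)\,ds.
$$

For fixed $s$ and uniformly distributed $\theta$, the distance from $s$ to either neighbouring grid point is uniform on $(0,1/n)$. Therefore

$$
\int_0^1D_n(\theta)\,d\theta=\int_{-1}^1\int_0^T\|v_{s+r/n}-v_s\|^2\,ds\,dr. \tag{5}
$$

This tends to zero by the continuity of translations in $L^2(\mathbb R;V)$. It is at most $8\int_0^{T+1}\|v_s\|^2ds$, so its expectation also tends to zero. By Fubini's theorem, almost every $\theta$ has the property that $u_{t_j}=v_{t_j}$ a.s. for all $j\ge1$. We can therefore choose $\theta=\theta_n$ with this property and with $ED_n(\theta_n)\to0$.

For a real or $H$-valued process $x$, put

$$
Q^n_t(x)=\sum_{j\ge2,\ t_j\le t}|x_{t_j}-x_{t_{j-1}}|^2.
$$

Then, uniformly in $t\le T$ in probability,

$$
\begin{aligned}
\int_0^t\langle v^\pm_s,f_s\rangle\,ds&\to\int_0^t\langle v_s,f_s\rangle\,ds,
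&\qquad Q^n_t(u^i)&\to\langle m^i\rangle_t,\\
\int_0^t(v^-_s,dm_s)&\to\int_0^t(v_s,dm_s),
& Q^n_t(m)&\to\langle m\rangle_t.
\end{aligned} \tag{6}
$$

The integrals converge by Cauchy–Schwarz and (F1). The sums $Q^n(u^i)$ and $Q^n(m^i)$ converge to $\langle m^i\rangle$ by (F2), since the two omitted end increments vanish uniformly. Finally, $Q^n(m)=\sum_iQ^n(m^i)$, and the tails are small uniformly in $n$:

$$
E\sum_{i>k}Q^n_T(m^i)\le E\sum_{i>k}\langle m^i\rangle_T\to0\qquad(k\to\infty).
$$

Pass to a subsequence along which the countably many limits (6) hold uniformly on $[0,T]$ almost surely. Fix an $\omega$ for which they hold and for which $u=v$ at all positive grid points. The rest of the argument is pathwise. We write $\Delta$ for the increment over an interval $[a,b]$.

### Step 2. The upper bound

Suppose $u_a\in H$ and $u_b\in V$. Then $\Delta A=u_b-u_a-\Delta m\in H$. Expanding the right side of $|u_a+\Delta m|^2=|u_b-\Delta A|^2$ gives

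$$
|u_b|^2=|u_a+\Delta m|^2+2\langle u_b,\Delta A\rangle-|\Delta A|^2. \tag{7}
$$

Discard the last term and sum over $[0,t_1],[t_1,t_2],\dots$. On every interval except the first, expand $|u_a+\Delta m|^2=|u_a|^2+2(u_a,\Delta m)+|\Delta m|^2$. For each grid point $t\in(0,T]$ we obtain

$$
|u_t|^2\le|u_0+m_{t_1}|^2+2\int_0^t\langle v^+_s,f_s\rangle\,ds+2\int_0^t(v^-_s,dm_s)+Q^n_t(m). \tag{8}
$$

By (6), the right side converges to $R_t$ uniformly on $[0,T]$. Every $t\in[0,T]$ is a limit of points $s_n\in(0,T]$ with $s_n$ in the $n$th grid. So (4) gives

$$
|u_t|^2\le R_t\qquad\text{for all }t\in[0,T].
$$

In particular, $u_t\in H$ for all $t\in[0,T]$.

### Step 3. The lower bound

Suppose $u_a\in V$ and $u_b\in H$. Expanding $|u_a+\Delta u|^2$ gives

$$
|u_b|^2=|u_a|^2+2\langle u_a,\Delta A\rangle+2(u_a,\Delta m)+|\Delta u|^2.
$$

Take any $t\in(0,T]$ and $n>1/t$, and let $t_k$ be the last grid point not exceeding $t$. Sum over $[t_1,t_2],\dots,[t_k,t]$; the last interval is allowed because $u_t\in H$. We obtain

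$$
|u_t|^2\ge2\int_0^t\langle v^-_s,f_s\rangle\,ds+2\int_0^t(v^-_s,dm_s)+\sum_i\Big[(u^i_{t_1})^2+Q^n_t(u^i)\Big].
$$

The $i$th term of the series is nonnegative and tends to $(u^i_0)^2+\langle m^i\rangle_t$. By Fatou's lemma, the lower limit of the series is at least $|u_0|^2+\langle m\rangle_t$. With (6), this gives $|u_t|^2\ge R_t$. At $t=0$ equality is trivial. Thus (3) holds on $[0,T]$.

### Step 4. Continuity

The series $\sum_i(u^i_t)^2=R_t$ has nonnegative continuous terms and a continuous sum. By Dini's theorem it converges uniformly on $[0,T]$. Hence $u_t=\sum_iu^i_te_i$ converges uniformly in $H$, and $u$ is continuous in $H$.

The definition of $u$ does not involve $T$. Let $\Omega'$ be the intersection of the events used for $T=1,2,\dots$, and set $u=0$ off $\Omega'$. Then $u$ is adapted, because its coordinates are adapted and the filtration is complete. Assertions 1 and 3 have been proved, and assertion 2 is the definition of $u$. ∎

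## 4. Two complements

The proof of the main theorem is complete. This section shows that the same grids give two standard extensions. We use one more basic inequality [4, Chapter 1, §5]: for a continuous real local martingale $M$ with $M_0=0$ and $\alpha,\beta>0$,

$$
P\Big(\sup_{t\le T}|M_t|\ge\alpha\Big)\le\frac{\beta}{\alpha^2}+P(\langle M\rangle_T\ge\beta). \tag{9}
$$

Let $\Pi_k$ be the orthogonal projection of $H$ onto the span of $e_1,\dots,e_k$.

### 4.1. General exponents and continuous local martingales

The following version covers the Banach-space setting of [9, Theorem 4.2.5].

**Theorem 2.** *Let $1<p<\infty$ and $1/p+1/q=1$. Let $m$ be any continuous $H$-valued local martingale with $m_0=0$, and replace (1) by*

$$
\int_0^T\big(\|v_t\|^p+\|f_t\|_*^q\big)\,dt<\infty\quad\text{a.s. for all }T<\infty.
$$

*Then Theorem 1 holds, without the moment bound in assertion 1 and with $\int_0^t(u_s,dm_s)$ as the stochastic integral in (3).*

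*Proof.* Steps 2–4 need only the limits (6), now with $\int(u,dm)$ as the limit of the stochastic integrals.

Define $D_n$ with exponent $p$. By the analogue of (5),

$$
\int_0^1E[1\wedge D_n(\theta)]\,d\theta\le E\Big[1\wedge\int_0^1D_n(\theta)\,d\theta\Big]\to0.
$$

So we can choose $\theta_n$ as before, with $D_n(\theta_n)\to0$ in probability. The Lebesgue integrals in (6) converge by Hölder's inequality. The quadratic sums converge as before, after stopping $m$ when $\langle m\rangle$ reaches a large level.

For the stochastic integrals we first show, as in [1, 8], that $u$ is bounded. Inequality (8) is algebraic and remains valid. At grid points in $(0,T]$ it gives

$$
|u_t|^2\le C_n+2\int_0^t(v^-_s,dm_s),\qquad
C_n=|u_0+m_{t_1}|^2+2\int_0^T|\langle v^+_s,f_s\rangle|\,ds+Q^n_T(m).
$$

The sequence $(C_n)$ is bounded in probability.

Let $X_n$ be the maximum of $|v|$ over these grid points, and let $\tau$ be the first positive grid point at which $|v|>\lambda$. Since $|v^-|\le\lambda$ on $(0,\tau]$, the process $M_t=\int_0^{t\wedge\tau}(v^-_s,dm_s)$ has $\langle M\rangle_T\le\lambda^2\langle m\rangle_T$. If $X_n>\lambda$, then $\tau\le T$ and $\lambda^2<C_n+2M_\tau$. Taking $\alpha=\lambda^2/4$ and $\beta=\lambda^3$ in (9), we get

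$$
P(X_n>\lambda)\le P(C_n>\lambda^2/2)+16/\lambda+P(\langle m\rangle_T\ge\lambda).
$$

This tends to zero as $\lambda\to\infty$, uniformly in $n$. By (4) and Fatou's lemma,

$$
X:=\sup_{t\le T}|u_t|\le\liminf_nX_n<\infty\quad\text{a.s.}
$$

Thus $u$ is $H$-valued and has bounded paths on $[0,T]$. It is predictable because its coordinates are, so $\int(u,dm)$ is defined.

Put $g^n=v^--u$. Then $|g^n|\le2X$, and each coordinate of $g^n_s$ tends to zero for every $s\in(0,T]$. Write

$$
\int(g^n,dm)=\int(\Pi_kg^n,dm)+\int\big(g^n,d(m-\Pi_km)\big).
$$

The bracket of the left side at time $T$ is at most

$$
2\int_0^T|\Pi_kg^n_s|^2\,d\langle m\rangle_s+8X^2\sum_{i>k}\langle m^i\rangle_T.
$$

Letting $n\to\infty$ and then $k\to\infty$ shows that this bracket tends to zero almost surely. Now (9) gives the remaining limit in (6). ∎

### 4.2. Functions other than the squared norm

Return to the assumptions of Theorem 1. Suppose that $m_t=\sum_l\int_0^t\sigma^l_s\,dw^l_s$, where the $w^l$ are independent $(\mathcal F_t)$-Wiener processes and the $\sigma^l$ are predictable $H$-valued processes with $E\int_0^T\sum_l|\sigma^l_s|^2ds<\infty$ for all $T$. Let $\Phi:H\to\mathbb R$ satisfy the following conditions.

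**(a)** For $h,\xi\in H$, the function $r\mapsto\Phi(h+r\xi)$ is $C^2$. Its first two derivatives at $0$, written $(\Phi'(h),\xi)$ and $\Phi''(h)[\xi]$, are continuous on $H\times H$. For $|h|\le\rho$ their absolute values are at most $K(\rho)|\xi|$ and $K(\rho)|\xi|^2$, respectively.

**(b)** The map $\Phi'$ sends $V$ into $V$, with $\|\Phi'(\varphi)\|\le K(1+\|\varphi\|)$. For each $g\in V^*$, the function $\varphi\mapsto\langle\Phi'(\varphi),g\rangle$ is continuous on $V$.

For Hilbert $V$, the next statement is [6, Theorem 3.1]. It goes back to Pardoux [10]; see [5] for a related formula in $L_p$.

**Theorem 3.** *Almost surely, for all $t\ge0$,*

$$
\Phi(u_t)=\Phi(u_0)+\int_0^t\langle\Phi'(v_s),f_s\rangle\,ds+\int_0^t(\Phi'(u_s),dm_s)+\frac12\int_0^t\sum_l\Phi''(u_s)[\sigma^l_s]\,ds.
$$

*Proof.* Use the grids and the subsequence of Section 3. The difference between the two sides of (8) is the sum of the discarded terms $|\Delta A|^2$. We now know that the left side equals $R_t$, and the right side converges uniformly to $R_t$. Hence $\sum|\Delta A|^2\to0$ almost surely, where the sum runs over the intervals $[0,t_1],[t_1,t_2],\dots$ contained in $[0,T]$.

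On each interval $(a,b]$ of the partition $0<t_1<t_2<\cdots$, put $x^n_s=u_a+m_s-m_a$. The process $x^n$ is predictable, and $x^n\to u$ in $H$ uniformly on $(0,T]$. Since $x^n_b=u_b-\Delta A$, Taylor's formula gives, for $b\le T$,

$$
\Phi(u_b)-\Phi(x^n_b)=\langle\Phi'(u_b),\Delta A\rangle+O(|\Delta A|^2).
$$

By (a), the implied random constant is independent of $n$ and of the interval. Moreover,

$$
\Phi(x^n_b)-\Phi(u_a)=\int_a^b(\Phi'(x^n_s),dm_s)+\frac12\int_a^b\sum_l\Phi''(x^n_s)[\sigma^l_s]\,ds.
$$

To see this, note that $\Phi$ is $C^2$ on $\Pi_kH$, since by polarization its second distributional derivatives are continuous. Apply the finite-dimensional Itô formula to $\Phi(\Pi_kx^n)$ and let $k\to\infty$, using (a), dominated convergence and (9).

Add the last two displays, sum up to the last grid point not exceeding $t$, and let $n\to\infty$. The Taylor errors vanish. The integrals containing $x^n$ converge uniformly in probability, again by (a), dominated convergence and (9).

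Finally, (b) shows that $\langle\Phi'(v^+),f\rangle\to\langle\Phi'(v),f\rangle$ in measure on $\Omega\times(0,T)$. These functions are dominated by $K(1+\|v^+\|)\|f\|_*$, which converges in $L^1$, so they also converge in $L^1$. This proves the formula almost surely for each $t$. Both sides are continuous, so it holds for all $t$ simultaneously. ∎
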